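# A short proof of the Achar–Sobaje comparison theorem for Smith–Treumann localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Sobaje proved that, in good characteristic, the spherical and Iwahori–Whittaker versions of Smith–Treumann localization for parity sheaves on the affine Grassmannian are related by convolution with the Steinberg module. We give a short proof. The relevant convolution functor is a pushforward along one map $U\times\mathrm{Gr}\to\mathrm{Gr}$, where $U$ is a space of polynomials, and the theorem follows by taking fixed points of that map. The argument applies to all complexes and, with the Steinberg sheaf taken to be an intersection complex, to all primes. We then derive the formula for Steinberg quotients without any Hecke algebra computation.

## 1. Introduction

### 1.1. Setting

We work in the setting of [AS]. Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ of characteristic $p>0$, with weight lattice $\mathbf X$ and dominant weights $\mathbf X^+$. Let $H=\check G$ be the dual group over an algebraically closed field $\mathbb F$ of characteristic $\ell\ne0,p$. The letter $\alpha$ denotes a root of $H$.

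Fix $\varsigma\in\mathbf X$ with $\langle\varsigma,\alpha\rangle=1$ for all simple $\alpha$; as in [AS], we assume that it exists. Let $\mathrm{St}$ be the simple $G$-module of highest weight $(p-1)\varsigma$, and put
$$|\nu|=\sum_{\alpha>0}\langle\nu,\alpha\rangle,\qquad N=(p-1)|\varsigma|.$$

Let $\mathrm{Gr}=LH/L^+H$ and $L_\nu=z^\nu L^+H\in\mathrm{Gr}$. We write $t\cdot x$ for the loop rotation action of $t\in\mathbb G_m$. Let $\varpi\subset\mathbb G_m$ be the group of $p$-th roots of unity. The fixed locus $\mathrm{Gr}^\varpi$ carries an action of the groups $L_p^+H\subset L_pH$ obtained by replacing $z$ with $z^p$. All complexes are bounded constructible complexes of étale $\Bbbk$-sheaves with finite-dimensional support.

**Smith categories.** Let $X$ be a $\mathbb G_m$-variety and $i:X^\varpi\hookrightarrow X$ its fixed locus. Call $\mathcal K\in D^b_{\mathbb G_m}(X)$ *negligible* if its stalks at the geometric points of $X^\varpi$ are perfect complexes of $\Bbbk[\varpi]$-modules. Following [RW2], let
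$$Q:D^b_{\mathbb G_m}(X^\varpi)\to\mathrm{Sm}(X^\varpi)$$
be the Verdier quotient by the negligible complexes, and put $\mathrm{Psm}=Q\circ i^*$. In $\mathrm{Sm}(X^\varpi)$ one has $[2]\cong\mathrm{id}$.

**Twisted rotation.** For $\nu\in\mathbf X$, put $t\cdot_\nu x=\nu(t)(t\cdot x)$. Let $D_\nu(\mathrm{Gr})$ and $D_\nu(\mathrm{Gr}^\varpi)$ be the equivariant derived categories for this action of $\mathbb G_m$. Restriction along $t\mapsto(t,\nu(t))$ gives functors
$$\mathrm{For}_\nu:D^b_{\mathbb G_m\ltimes L^+H}(\mathrm{Gr})\to D_\nu(\mathrm{Gr}),\qquad \mathrm{For}_\nu:D^b_{\mathbb G_m\ltimes L_p^+H}(\mathrm{Gr}^\varpi)\to D_\nu(\mathrm{Gr}^\varpi).$$
If $\nu\in p\mathbf X$, the twist does not change the action of $\varpi$. We then write $\mathrm{Sm}_\nu$ for the Smith quotient of $D_\nu(\mathrm{Gr}^\varpi)$, and $\mathrm{Psm}_\nu:D_\nu(\mathrm{Gr})\to\mathrm{Sm}_\nu$ for the localization functor.

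**Whittaker sheaves.** Let $I\subset L^+H$ be the preimage of the positive maximal unipotent subgroup of $H$. For strictly dominant $\nu$, let $\mathcal D_\nu\in D_0(\mathrm{Gr})$ be the extension by zero of the rank one Iwahori–Whittaker local system on $I L_\nu$, placed in degree $0$. If moreover $\nu\in p\mathbf X$, let $\mathcal D^\varpi_\nu$ be the analogous sheaf on $L_pH/L_p^+H$, attached to the orbit of $L_\nu$ under $I\cap L_pH$.

### 1.2. The known results

Let $\mathcal E_\lambda$ be the normalized indecomposable parity sheaf attached to the orbit $\mathrm{Gr}_\lambda=L^+H\,L_\lambda$. Let $\mathcal E_\lambda^\varpi$ be the one attached to $\mathrm{Gr}^\varpi_\lambda=L_p^+H\,L_\lambda$. Write $\mathrm{SmParity}_{\mathrm{sph}|p\varsigma}\subset\mathrm{Sm}_{p\varsigma}$ and $\mathrm{SmParity}_{\mathcal{IW}}\subset\mathrm{Sm}_0$ for the full subcategories of spherical and Iwahori–Whittaker Smith parity objects.

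Leslie and Lonergan [LL] studied Smith–Treumann localization for spherical sheaves, and Riche and Williamson [RW2] studied it for Iwahori–Whittaker sheaves. The main theorem of Achar and Sobaje relates the two.

**Theorem A** ([AS, Theorems 1.1 and 7.5]). *If $p$ is good for $G$, the following diagram commutes up to natural isomorphism:*
$$
\begin{array}{ccc}
\mathrm{Parity}_{\mathbb G_m\ltimes L^+H}(\mathrm{Gr})&\xrightarrow{\ \mathrm{Psm}_{p\varsigma}\circ\mathrm{For}_{p\varsigma}\ }&\mathrm{SmParity}_{\mathrm{sph}|p\varsigma}\\[4pt]
{\scriptstyle\mathcal D_\varsigma\star\mathcal E_{(p-1)\varsigma}\star(-)}\Big\downarrow&&\Big\downarrow{\scriptstyle\Phi[N]}\\[4pt]
\mathrm{Parity}_{\mathbb G_m,\mathcal{IW}}(\mathrm{Gr})&\xrightarrow{\quad\ \mathrm{Psm}_0\quad\ }&\mathrm{SmParity}_{\mathcal{IW}}.
\end{array}
$$

Here $\Phi$ is "convolution with $\mathcal D^\varpi_{p\varsigma}$". That convolution is initially defined only on $L_p^+H$-equivariant complexes. In [AS, §5.3], $\Phi$ is defined as the unique functor obtained by descending it, on parity objects, first along $\mathrm{For}_{p\varsigma}$ and then along $Q$.

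The normalizing shift $[N]$ is not displayed in [AS]. It is isomorphic to the identity unless $p=2$ and $|\varsigma|$ is odd. In that case it is needed (Remark 3).

The second result describes Sobaje's Steinberg quotients [So]. Let $T(\lambda)$ be the indecomposable tilting module of highest weight $\lambda$.

**Theorem B** ([AS, Theorems 1.2 and 7.6]). *If $p$ is good for $G$, then for $\lambda\in\mathbf X^+$,*
$$\frac{\operatorname{ch}T(\lambda+(p-1)\varsigma)}{\operatorname{ch}\mathrm{St}}=\sum_{\mu\in\mathbf X}\dim\mathsf H^\bullet\big((\mathcal E_\lambda^\varpi)_{L_\mu}\big)\,e^\mu .$$

Grouping the terms by Weyl group orbits gives the form stated in [AS].

To my knowledge, the proof in [AS] is the only previous proof of Theorem A. It has three stages:

1. It constructs $\Phi$ through equivariant cohomology computations.
2. It shows that one composite is a direct summand of the other, using a lifting theorem for Smith parity objects.
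3. It shows that the complement vanishes by comparing characters, using alcove combinatorics and the spherical and antispherical Hecke modules.

### 1.3. What is new

We replace all three stages with an explicit formula and a fixed-point computation. This gives a stronger statement, with no parity hypothesis and no condition on $p$.

Let $\mathcal S$ be the intersection complex of $\overline{\mathrm{Gr}_{(p-1)\varsigma}}$. It corresponds to $\mathrm{St}$ under the geometric Satake equivalence [MV].

**Theorem C.** *Let $p$ be arbitrary. For each strictly dominant $\nu\in p\mathbf X$ there are triangulated functors*
$$\mathrm{Av}_\nu:D_\nu(\mathrm{Gr})\to D_0(\mathrm{Gr}),\qquad\mathrm{Av}^\varpi_\nu:D_\nu(\mathrm{Gr}^\varpi)\to D_0(\mathrm{Gr}^\varpi),$$
*given by formula (2) below, with the following properties.*

*(i) $\mathrm{Av}_\nu\circ\mathrm{For}_\nu\cong\mathcal D_\nu\star(-)$ and $\mathrm{Av}^\varpi_\nu\circ\mathrm{For}_\nu\cong\mathcal D^\varpi_\nu\star(-)$.*

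*(ii) $\mathrm{Av}^\varpi_\nu$ descends to a functor $\mathrm{Sm}_\nu\to\mathrm{Sm}_0$, and*
$$\mathrm{Psm}_0\circ\mathrm{Av}_\nu\cong\mathrm{Av}^\varpi_\nu\circ\mathrm{Psm}_\nu .$$

*(iii) For all $\mathcal F\in D^b_{\mathbb G_m\ltimes L^+H}(\mathrm{Gr})$ there is a natural isomorphism*
$$\mathrm{Psm}_0(\mathcal D_\varsigma\star\mathcal S\star\mathcal F)\cong\mathrm{Av}^\varpi_{p\varsigma}\big(\mathrm{Psm}_{p\varsigma}\mathrm{For}_{p\varsigma}\mathcal F\big)[N].$$

Parts (i) and (ii) use only the formalism of étale sheaves and the standard coordinates on a Schubert cell. Two published results, also used in [AS], serve to identify the Steinberg sheaf.

* **(I)** [BGMRR, Theorem 3.9 and its proof]. The functor $\mathcal D_\varsigma[|\varsigma|]\star(-)$ is an equivalence from spherical to Iwahori–Whittaker perverse sheaves on $\mathrm{Gr}$. It sends the sheaf corresponding to the Weyl module of highest weight $\mu$ to $\mathcal D_{\mu+\varsigma}[|\mu+\varsigma|]$.
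* **(II)** [MR, Corollary 1.6], [JMW2]. If $p$ is good, then $\mathcal E_\lambda$ is perverse and corresponds to $T(\lambda)$.

As in [AS], quoted results are used in their étale form, with scalars extended to $\Bbbk$.

**Credit.** The principle that Smith localization commutes with pushforward is due to Treumann [Tr, Theorem 1.3], who also noted its relevance to convolution; see [Fe] for étale versions. We prove the case we need by the argument of [DL, Proposition 3.5]. The twist by $p\varsigma$ and the isomorphism (3) below are ideas of [AS]. Apart from the definition of $\Phi$, we assume nothing from [AS].

## 2. Smith localization commutes with pushforward

**Lemma 1.** *Let $f:X\to Y$ be an equivariant morphism of quasi-projective $\mathbb G_m$-varieties, and let $f^\varpi:X^\varpi\to Y^\varpi$ be its restriction. Then $f^\varpi_!$ descends to the Smith categories, and*
$$\mathrm{Psm}\circ f_!\cong f^\varpi_!\circ\mathrm{Psm}.$$

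*Proof.* We first show that $f_!$ preserves negligible complexes. Let $\mathcal K$ be negligible, let $y$ be a geometric point of $Y^\varpi$, and put $Z=f^{-1}(y)$. The quotient map $q:Z\to Z/\varpi$ is finite, so base change gives
$$(f_!\mathcal K)_y\cong R\Gamma_c\big(Z/\varpi,\ q_*(\mathcal K|_Z)\big).$$

Now $q_*(\mathcal K|_Z)$ is a constructible complex of $\Bbbk[\varpi]$-modules. Its stalk at $q(x)$ is $\mathcal K_x$ if $x$ is fixed, and $\Bbbk[\varpi]\otimes_\Bbbk\mathcal K_x$ otherwise. All these stalks are perfect, so the complex has finite Tor-dimension. The functor $R\Gamma_c$ takes constructible complexes of finite Tor-dimension to perfect complexes [De, Rapport, 4.9]. Hence $f_!\mathcal K$ is negligible.

Applying this to $f^\varpi$ shows that $f^\varpi_!$ descends.

Now let $\mathcal K$ be arbitrary, and let $j:X\smallsetminus X^\varpi\hookrightarrow X$. There is a distinguished triangle
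$$f_!j_!j^*\mathcal K\to f_!\mathcal K\to i_*f_!^\varpi i^*\mathcal K\to ,$$
whose second map is natural in $\mathcal K$. The complex $j_!j^*\mathcal K$ vanishes on $X^\varpi$, so it is negligible, and so is the first term. Thus $\mathrm{Psm}$ turns the second map into an isomorphism. ∎

Since our complexes have finite-dimensional support, the lemma also applies to the ind-varieties below.

## 3. Proofs of Theorems C and A

### 3.1. The averaging functors

Let $\nu$ be strictly dominant. Fix root homomorphisms $x_\alpha:\mathbb G_a\to H$ and an order on the positive roots, and put
$$U=\Big\{\prod_{\alpha>0}x_\alpha(f_\alpha)\ :\ f_\alpha\in\mathbb F[z],\ \deg f_\alpha<\langle\nu,\alpha\rangle\Big\}\subset I .$$
The map $u\mapsto uL_\nu$ is an isomorphism $U\to IL_\nu$; these are the standard coordinates on a Schubert cell [NP, §2].

In these coordinates, the Iwahori–Whittaker local system $\mathcal L$ is the pullback of the Artin–Schreier sheaf along the rotation-invariant function $\sum_{\alpha\text{ simple}}f_\alpha(0)$. Loop rotation acts by $f_\alpha(z)\mapsto f_\alpha(tz)$. Hence $U^\varpi$ is given by the conditions $f_\alpha\in\mathbb F[z^p]$.

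Suppose now that $\nu=p\mu$. For $f_\alpha\in\mathbb F[z^p]$, the degree bound says that $f_\alpha$ has degree less than $\langle\mu,\alpha\rangle$ in the variable $z^p$. Also $z^\nu=(z^p)^\mu$. Therefore:

> $(*)$ The triple $(U^\varpi,\ \mathcal L|_{U^\varpi},\ z^\nu)$ is the result of the same construction for the loop group $L_pH$ and the coweight $\mu$.

Consider the map
$$a:U\times\mathrm{Gr}\to\mathrm{Gr},\qquad a(u,x)=uz^\nu x .$$
In $LH$ we have
$$t\cdot(uz^\nu)=(t\cdot u)\,z^\nu\,\nu(t).\tag{1}$$
So $t\cdot a(u,x)=a(t\cdot u,\ t\cdot_\nu x)$. That is, $a$ is equivariant when the source copy of $\mathrm{Gr}$ has the twisted action and the target has the untwisted action.

On $\varpi$-fixed points, $a$ restricts to $a^\varpi:U^\varpi\times\mathrm{Gr}^\varpi\to\mathrm{Gr}^\varpi$. Define
$$\mathrm{Av}_\nu(\mathcal F)=a_!(\mathcal L\boxtimes\mathcal F),\qquad\mathrm{Av}^\varpi_\nu(\mathcal G)=a^\varpi_!(\mathcal L|_{U^\varpi}\boxtimes\mathcal G).\tag{2}$$

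### 3.2. Proof of Theorem C

**(i)** We unwind the definition of convolution, which uses the diagram
$$\mathrm{Gr}\times\mathrm{Gr}\xleftarrow{\ r\ }LH\times\mathrm{Gr}\xrightarrow{\ q\ }LH\times^{L^+H}\mathrm{Gr}\xrightarrow{\ m\ }\mathrm{Gr}.$$
On $LH\times\mathrm{Gr}$, the group $\mathbb G_m$ rotates both factors, and $g\in L^+H$ acts by $(h,x)\mapsto(hg^{-1},gx)$. By definition $\mathcal D_\nu\star\mathcal F=m_!\mathcal K$, where $\mathcal K$ is determined by a $(\mathbb G_m\ltimes L^+H)$-equivariant isomorphism $q^*\mathcal K\cong r^*(\mathcal D_\nu\boxtimes\mathcal F)$.

Define $s:U\times\mathrm{Gr}\to LH\times\mathrm{Gr}$ by $s(u,x)=(uz^\nu,x)$. By (1),
$$s(t\cdot u,\ t\cdot_\nu x)=(t,\nu(t))\cdot s(u,x).$$
Hence $qs$ is $\mathbb G_m$-equivariant. Pulling back the defining isomorphism along $s$ gives a $\mathbb G_m$-equivariant isomorphism $(qs)^*\mathcal K\cong\mathcal L\boxtimes\mathrm{For}_\nu\mathcal F$.

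Since $U\cong IL_\nu$, the map $qs$ is an isomorphism onto the part of $LH\times^{L^+H}\mathrm{Gr}$ lying over $IL_\nu$ in the first factor. The complex $\mathcal K$ vanishes outside that part. So
$$\mathcal K\cong(qs)_!(\mathcal L\boxtimes\mathrm{For}_\nu\mathcal F),$$
naturally in $\mathcal F$. As $mqs=a$, this gives the first isomorphism.

By $(*)$, the same computation for $L_pH$ acting on $\mathrm{Gr}^\varpi$ gives the second.

**(ii)** The stalks of $\mathcal L|_{U^\varpi}$ are trivial one-dimensional $\varpi$-modules. So $\mathcal L|_{U^\varpi}\boxtimes(-)$ preserves negligible complexes. By Lemma 1, $\mathrm{Av}^\varpi_\nu$ descends to the Smith categories, and
$$\mathrm{Psm}_0\,a_!(\mathcal L\boxtimes\mathcal F)\cong Q\,a_!^\varpi(\mathcal L|_{U^\varpi}\boxtimes i^*\mathcal F)=\mathrm{Av}^\varpi_\nu(\mathrm{Psm}_\nu\mathcal F).$$

**(iii)** The Steinberg module is the Weyl module of highest weight $(p-1)\varsigma$ [Ja, II.3.18–3.19]. So (I) gives
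$$\mathcal D_\varsigma\star\mathcal S\cong\mathcal D_{p\varsigma}[N].\tag{3}$$
Both sides are perverse up to a common shift, and $\mathbb G_m$ is connected. Hence (3) also holds $\mathbb G_m$-equivariantly.

By associativity of convolution and (i), we get
$$\mathcal D_\varsigma\star\mathcal S\star\mathcal F\cong\mathrm{Av}_{p\varsigma}(\mathrm{For}_{p\varsigma}\mathcal F)[N].$$
Now apply (ii). ∎

### 3.3. Proof of Theorem A

Since $\mathrm{St}=T((p-1)\varsigma)$, (II) gives $\mathcal E_{(p-1)\varsigma}\cong\mathcal S$.

By (i) and (ii), $\mathrm{Av}^\varpi_{p\varsigma}$ is a descent of $\mathcal D^\varpi_{p\varsigma}\star(-)$, first along $\mathrm{For}_{p\varsigma}$ and then along $Q$. Its restriction to $\mathrm{SmParity}_{\mathrm{sph}|p\varsigma}$ is therefore $\Phi$, by the definition of $\Phi$.

All the categories in the diagram are full subcategories of those in Theorem C. So Theorem A is the restriction of (iii) to parity complexes. ∎

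**Remark 2.** One can also take (2) as the definition of the right-hand arrow. The following argument shows, without [AS], that it lands in $\mathrm{SmParity}_{\mathcal{IW}}$.

The other three arrows preserve parity, by [JMW1, Theorem 4.8], [BGMRR, Lemma 4.14] and the isomorphism $Qi^!\cong Qi^*$ of [RW2, Lemma 3.5]. Smith parity objects form a Krull–Schmidt category, and an indecomposable one is determined up to shift by its support ([JMW1, Theorem 2.12]; see [LL] and [RW2, §7] for the Smith setting). So every indecomposable spherical one is a summand of a shift of some $\mathrm{Psm}_{p\varsigma}\mathrm{For}_{p\varsigma}\mathcal E_\lambda$. By (iii), its image is a summand of an object of $\mathrm{SmParity}_{\mathcal{IW}}$.

**Remark 3.** Take $\mathcal F$ to be the skyscraper sheaf at $L_0$. If $[N]$ is omitted, the two sides of (iii) have stalks $\Bbbk[N]$ and $\Bbbk$ at $L_{p\varsigma}$. For odd $N$ these are not isomorphic in $\mathrm{Sm}(\mathrm{pt})$ [RW2, Lemma 3.7]. So the shift is needed for $G=\mathrm{GL}_2$ and $p=2$, for example.

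## 4. Proof of Theorem B

In [AS], the character identity (4) below is proved by computing in Hecke modules, and it is an input to Theorem A. Our proof of Theorem A does not use it, so we can deduce it, following the outline in [AS, §1.3].

Assume that $p$ is good, and let $\chi(\mu)$ denote the Weyl character. We use the following published results, all of which are also used in [AS].

* **(III)** [JMW2, Corollary 4.1]. The stalk of $\mathcal E_\lambda$ at $L_\mu$ has total dimension $\dim T(\lambda)_\mu$.
* **(IV)** [RW2, §4]. We have $\mathrm{Gr}_\lambda\cap\mathrm{Gr}^\varpi=\mathrm{Gr}^\varpi_\lambda$. Let $\mathrm{Fl}_p$ be the affine flag variety of $L_pH$. Each component of $\mathrm{Gr}^\varpi$ lies in the image of an $L_pH$-equivariant map $\pi:\mathrm{Fl}_p\to\mathrm{Gr}^\varpi$. On each component of $\mathrm{Fl}_p$, this map is the projection onto a component of a partial affine flag variety, identified with a component of $\mathrm{Gr}^\varpi$.
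* **(V)** [ACR, Lemma A.5]. Pullback along such a projection preserves indecomposable parity complexes.
* **(VI)** [RW1, Proposition 4.6], applied to $L_pH$. On $\mathrm{Fl}_p$, the functor $\mathcal D^\varpi_{p\varsigma}\star(-)$ takes indecomposable spherical parity complexes to indecomposable Iwahori–Whittaker parity complexes. (This statement depends only on the adjoint group of $H$, so the simple connectedness convention of [RW1] is harmless.)
* **(VII)** The tilting character formula [RW2, Theorems 1.2, 1.4 and 1.6]. If $\mathcal W$ is an indecomposable Iwahori–Whittaker parity complex on $\mathrm{Gr}^\varpi$, then $\sum_{\mu\in\mathbf X^+}\dim\mathsf H^\bullet(\mathcal W_{L_{\mu+\varsigma}})\,\chi(\mu)$ is the character of an indecomposable tilting module.

We omit $\mathrm{For}_{p\varsigma}$ from the notation. For a complex $\mathcal F$ on $\mathrm{Gr}$ or $\mathrm{Gr}^\varpi$, let $\varepsilon_\mu(\mathcal F)$ be the Euler characteristic of its stalk at $L_\mu$. Put
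$$c(\mathcal F)=\sum_{\mu\in\mathbf X}\varepsilon_\mu(\mathcal F)\,e^\mu,\qquad w(\mathcal F)=\sum_{\mu\in\mathbf X^+}\varepsilon_{\mu+\varsigma}(\mathcal F)\,\chi(\mu).$$

**Step 1.** *The integers $\varepsilon_\mu$ are invariant under isomorphisms in the Smith category.*

It suffices to show that they vanish on negligible complexes. Let $M\in D^b_{\mathbb G_m}(\mathrm{pt})$ be negligible. Then $\mathsf H^\bullet_{\mathbb G_m}(M)$ is finite-dimensional [RW2, Lemma 3.9]. The Gysin sequence
$$\cdots\to\mathsf H^{n-2}_{\mathbb G_m}(M)\to\mathsf H^n_{\mathbb G_m}(M)\to\mathsf H^n(M)\to\cdots$$
shows that $M$ has Euler characteristic $0$.

**Step 2.** *If $\mathcal G\in D_{p\varsigma}(\mathrm{Gr}^\varpi)$ has constant cohomology sheaves along every $\mathrm{Gr}_\lambda^\varpi$, then*
$$w(\mathrm{Av}^\varpi_{p\varsigma}\mathcal G)=\operatorname{ch}\mathrm{St}\cdot c(\mathcal G).\tag{4}$$

Both sides are additive in distinguished triangles. In the Grothendieck group, $\mathcal G$ is an integer combination of the constant sheaves on the orbits $\mathrm{Gr}^\varpi_\lambda$, extended by zero. By (IV), the classes of the $i^*\mathcal E_\lambda$ are related to these by a triangular matrix with diagonal entries $\pm1$. So we may assume $\mathcal G=i^*\mathcal E_\lambda$.

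By (III), $c(\mathcal G)=(-1)^{|\lambda|}\operatorname{ch}T(\lambda)$. By Theorem C(iii) and Step 1,
$$w(\mathrm{Av}^\varpi_{p\varsigma}\mathcal G)=(-1)^N\,w(\mathcal D_\varsigma\star\mathcal S\star\mathcal E_\lambda).$$
By (I), the function $w(\mathcal D_\varsigma\star-)$ takes the value $(-1)^{|\mu|}\chi(\mu)$ on the sheaf corresponding to the Weyl module of highest weight $\mu$. The sheaf $\mathcal S\star\mathcal E_\lambda$ corresponds to $\mathrm{St}\otimes T(\lambda)$, all of whose weights satisfy $|\mu|\equiv N+|\lambda|\pmod 2$. Hence
$$w(\mathcal D_\varsigma\star\mathcal S\star\mathcal E_\lambda)=(-1)^{N+|\lambda|}\operatorname{ch}\mathrm{St}\cdot\operatorname{ch}T(\lambda),$$
and (4) follows.

**Step 3.** *The Iwahori–Whittaker complex $\mathcal W=\mathrm{Av}^\varpi_{p\varsigma}\mathcal E^\varpi_\lambda\cong\mathcal D^\varpi_{p\varsigma}\star\mathcal E^\varpi_\lambda$ is parity and indecomposable.*

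We reduce to (VI), as is done in [AS, §5.4]. Choose $\pi$ as in (IV) and a component $C\subset\mathrm{Fl}_p$ whose image contains the support of $\mathcal E^\varpi_\lambda$. Put $C'=z^{p\varsigma}C$. Then $\mathcal W$ is supported on $\pi(C')$. Since $\pi$ is equivariant, base change in (2) gives
$$(\pi|_{C'})^*\mathcal W\cong\mathcal D^\varpi_{p\varsigma}\star(\pi|_C)^*\mathcal E^\varpi_\lambda .$$
The right side is an indecomposable parity complex by (V) and (VI). The map $C'\to\pi(C')$ is smooth and surjective, so $\mathcal W$ is also parity and indecomposable.

**Conclusion.** Let $P$ be the right side of the formula in Theorem B. An indecomposable parity complex is even or odd. So $c(\mathcal E_\lambda^\varpi)=\pm P$, and by (VII), $w(\mathcal W)=\pm\operatorname{ch}T(\kappa)$ for some $\kappa\in\mathbf X^+$. Identity (4) gives
$$\operatorname{ch}\mathrm{St}\cdot P=\pm\operatorname{ch}T(\kappa).$$
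The sign is $+$, because $P$ has nonnegative coefficients. The sheaf $\mathcal E_\lambda^\varpi$ is supported in $\overline{\mathrm{Gr}_\lambda}$ and has rank one at $L_\lambda$, so the highest term of $P$ is $e^\lambda$. Hence $\kappa=\lambda+(p-1)\varsigma$. ∎
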